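\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cHom}{\mathcal H om}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\baselineskip=16pt
\title{Jacobi inversion for Quot schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any semistable bundle of rank $N$ over a curve of genus $g$. We show that the Quot scheme of length $d$ quotients of $E$ dominates the moduli space of rank $N$ bundles when $d\geq Ng$. The bound is optimal, and a similar statement holds for quotients of every rank. Both follow from a description of the general homomorphism from a general bundle to a fixed one. We also compute the cohomology of an arbitrary bundle of rank $N$ twisted by a general bundle of any degree and of rank greater than $3N^{3/2}$.
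\end{abstract}
\maketitle

\section{Introduction}
We study the general subsheaves of a fixed vector bundle over a curve. The fixed bundle is not assumed to be general, and all bounds are explicit.

\subsection{Punctual Quot schemes}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $E\to C$ be a vector bundle of rank $N$. The Quot scheme $\quot_d(E)$ of exact sequences
$$0\to S\to E\to Q\to 0,\qquad \rk Q=0,\quad \deg Q=d,$$
is smooth and irreducible of dimension $Nd$. The kernel defines the nonabelian Abel--Jacobi map
$$\mathsf{AJ}:\quot_d(E)\to \mathsf{Bun}(N,\deg E-d)$$
to the stack of bundles of the indicated rank and degree. This stack is irreducible. A property holds for the {\it general} bundle if it holds over a dense open substack.

For $N=1$, Jacobi inversion says that $\mathsf{AJ}$ is surjective when $d\geq g$. We prove the following extension.

\begin{theorem}\label{t1}
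For every semistable bundle $E$ of rank $N$, the map $\mathsf{AJ}$ is dominant when $d\geq Ng$.
\end{theorem}

\noindent In particular, the general elementary transformation of $E$ of colength at least $Ng$ is stable. The bound is attained by the trivial bundle. For stable $E$, counting dimensions suggests the smaller threshold $N(g-1)+1$. This guess is wrong: Example \ref{ex2} gives stable bundles which require $d\geq Ng-2$.

\subsection{Higher rank}
There is a version for quotients of any rank, and for unstable bundles. For a real number $\nu$, let $E^{>\nu}\subset E$ be the step of the Harder--Narasimhan filtration which collects the factors of slope greater than $\nu$.

\begin{theorem}\label{t2}
Let $E$ be any vector bundle, let $m$ be an integer, and let $1\leq s\leq \rk E^{>m+g-1}$. For every $e\leq sm$, the general bundle of rank $s$ and degree $e$ is a subsheaf of $E$.

In particular, if $E$ is semistable, the general bundle of any rank $s\leq N$ and any slope at most $\mu(E)-g$ is a subsheaf of $E$.
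\end{theorem}

\subsection{General homomorphisms}
It is easy to embed some bundle $F$ with these invariants into $E$, for instance a sum of line bundles. The difficulty is to deform the embedding along with $F$. The obstruction space $\Ext^1(F,E)$ may be nonzero even when $E$ is semistable, $\chi(F,E)>0$ and $F$ is general, as in the examples of Raynaud \cite{R}. The next result gets around this. Given $F$, we write
$$E^+=E^{>\mu(F)+g-1}.$$
This is the smallest subsheaf of $E$ which maximizes $\chi(F,-)$.

\begin{theorem}\label{t3}
Let $E$ be any vector bundle. Let $F$ be general of rank $k$ and degree $e$, and let $\phi:F\to E$ be a general homomorphism. If $\rk\phi<\gcd(k,e)$, then
$$\operatorname{im}\phi=E^+,\qquad \dim\Hom(F,E)=\chi(F,E^+).$$
\end{theorem}

\noindent Suppose that $E$ is semistable, that $F$ has integral slope, and that $\chi(F,E)>0$. Then $\phi$ is injective for $k\leq N$ and surjective for $k>N$. This fails for fractional slopes, again by Example \ref{ex2}.

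The proof rests on the absence of a universal bundle. Any line attached naturally to $F$ has weight divisible by $\gcd(k,e)$ under scalar automorphisms. We apply this twice: to the Pl\"ucker coordinates of $\operatorname{im}\phi$, regarded as polynomials in $\phi$, and to the common kernel of all maps $F\to\operatorname{coker}\phi$.

\subsection{Arbitrary slopes}
Theorem \ref{t3} gives no information when $k$ and $e$ are coprime. In that case we replace weights by degrees of sheaves over the projective moduli space. This leads to a formula valid in every degree.

\begin{theorem}\label{t4}
Let $E$ be any vector bundle of rank $N$, and let $F$ be general of rank $k>N$ and degree $e$.
\begin{itemize}
\item[(i)] If $\gcd(k,e)=1$, then
$$\chi(F,E^+)\leq \dim\Hom(F,E)<\chi(F,E^+)+\frac{N^2}{k}.$$
The first inequality is an equality when $k>\frac12N^{3/2}$.
\item[(ii)] For arbitrary $e$, we have $\dim\Hom(F,E)=\chi(F,E^+)$ when $k>3N^{3/2}$.
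\end{itemize}
\end{theorem}

\noindent Thus, for semistable $E$ and $k>3N^{3/2}$, the bundle $F^\vee\otimes E$ has at most one nonzero cohomology group. The bound depends neither on the genus nor on the degrees. Example \ref{ex3} shows that the formula can fail for $k=N/3$. We expect the true threshold to be linear in $N$, but we have not been able to prove this.

\subsection{Previous work}
Oprea and Sinha \cite{OS} computed Euler characteristics of tautological bundles over $\quot_d(E)$. Their question about the individual cohomology groups was answered by Marian and Negu\c t \cite{MN}, and formulas for quotients of higher rank were found in \cite{SZ}. It is also asked in \cite{OS} whether such calculations can be carried out over the moduli space of bundles. Euler characteristics are unchanged when $E$ is deformed, but the map to the moduli space is sensitive to $E$. That map is our subject here.

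The nonabelian Abel--Jacobi map goes back to Weil \cite{W}, see also \cite{BGL}. Quot schemes of an arbitrary bundle in sufficiently large degree were studied by Popa and Roth \cite{PR}. When {\it both} $E$ and $F$ are general, the cohomology of $F^\vee\otimes E$ and the rank of the general homomorphism are known from the work of Hirschowitz \cite{H} and of Russo and Teixidor i Bigas \cite{RT}. For fixed semistable $E$ and $\chi(F,E)=0$, the vanishing of $\Hom(F,E)$ for large $k$ is due to Faltings \cite{F}. It was made effective by Le Potier \cite{LP}, and the bound on $k$ in \cite{PR} is quadratic in $N$. The recent paper \cite{LB} proves global generation for powers of the theta bundle which are linear in $N$. When $E$ has coprime rank and degree, a power linear in $N$ corresponds to $k$ quadratic in $N$. For quivers, the asymptotic form of Theorem \ref{t4} is due to Crawley-Boevey \cite{CB}, and effective vanishing results appear in \cite{B+}.

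Two of our tools are borrowed. Lemma \ref{def} is a form of the deformation argument of Schofield \cite{S} and Crawley-Boevey \cite{CB}. The divisibility of $\dim\Hom(F,E)$ by $\gcd(k,e)$ is the analogue of the regularity lemma of \cite{IQS}, used for matrix semi-invariants in \cite{DM}. The gerbe behind this divisibility is applied to theta functions in \cite{LB}.

\section{General homomorphisms and subsheaves}
In this section we prove Theorem \ref{t3}, and then deduce Theorems \ref{t1} and \ref{t2}.

\subsection{Weights}
Let $\mathfrak M$ be the stack of stable bundles of rank $k$ and degree $e$. It is smooth and dense in $\mathsf{Bun}(k,e)$. We write $\cF$ for the universal bundle over $C\times\mathfrak M$, and $\pi$ for the projection to $\mathfrak M$. Pullbacks from the factors are suppressed. Set
$$\lambda=\gcd(k,e).$$
A sheaf over an open substack of $\mathfrak M$ has {\it weight} $w$ if the scalar automorphism $t$ acts on it by $t^w$. For instance, $\cF_x$ has weight $1$ for all $x\in C$.

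\begin{lemma}\label{wt}
If a coherent sheaf over a dense open substack of $\mathfrak M$ has weight $w$ and generic rank $\rho$, then $\lambda$ divides $w\rho$.
\end{lemma}
\begin{proof}
After shrinking, the sheaf is locally free. Its determinant has weight $w\rho$, and extends to $\mathfrak M$ by smoothness. The weight of any line bundle over $\mathfrak M$ is divisible by $\lambda$, by \cite[Proposition 5.1]{DN}; see also \cite{BBGN}.
\end{proof}

\subsection{Deformations}
Let $\mathfrak U\subset\mathfrak M$ be the open substack where $\dim\Hom(F,E)$ is minimal. Over $\mathfrak U$, the sheaf
$$\cH=\pi_*\cHom(\cF,E)$$
is locally free of weight $-1$, and its formation commutes with base change. Its total space $\mathfrak P$ is therefore the stack of pairs $(F,\phi)$ with $F\in\mathfrak U$ and $\phi:F\to E$. It is smooth and irreducible. We choose a dense open substack $\mathfrak P^\circ$ over which the cokernel of the universal homomorphism is flat. For a pair $(F,\phi)$ we write
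$$K=\ker\phi,\qquad I=\operatorname{im}\phi,\qquad Q=\operatorname{coker}\phi.$$

\begin{lemma}\label{def}
For $(F,\phi)\in\mathfrak P^\circ$, the following hold:
\begin{itemize}
\item[(i)] the map $\phi_*:\Ext^1(F,F)\to\Ext^1(F,E)$ is zero;
\item[(ii)] every homomorphism $F\to Q$ vanishes on $K$.
\end{itemize}
\end{lemma}
\begin{proof}
The class $\phi_*\xi$ is the obstruction to extending $\phi$ over the first order deformation $\xi$ of $F$. Since $\cH$ is locally free and commutes with base change, an extension exists. This proves (i).

For (ii), let $\psi:F\to Q$. Cover $C$ by two affine open sets $U_1,U_2$, and lift $\psi$ to maps $\psi_i:F\to E$ over $U_i$. Over $U_1\cap U_2$, the difference $\psi_1-\psi_2$ takes values in $I$. Hence it equals $\phi\xi$ for an endomorphism $\xi$ of $F|_{U_1\cap U_2}$. Gluing by $1+\epsilon\xi$ defines a deformation $F_\epsilon$ over $\mathbb C[\epsilon]/(\epsilon^2)$. Since
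$$(\phi+\epsilon\psi_2)(1+\epsilon\xi)=\phi+\epsilon\psi_1,$$
we obtain a homomorphism $\phi_\epsilon:F_\epsilon\to E[\epsilon]$.

This pair is a first order deformation inside $\mathfrak P^\circ$, so the cokernel of $\phi_\epsilon$ is flat. Consequently, each local section $\kappa$ of $K$ lifts locally to a section $\kappa+\epsilon\kappa'$ of $\ker\phi_\epsilon$. Then $\psi_i(\kappa)=-\phi(\kappa')$ lies in $I$, and $\psi(\kappa)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
By flatness, the rank $p$ of $\phi$ is constant over $\mathfrak P^\circ$. We assume
$$p<\lambda.$$
Then $K$ is nonzero. It is a subbundle of $F$, because $I$ is torsion free.

\vskip.05in
{\it Step 1. The cokernel $Q$ is locally free.} Otherwise $Q$ contains a skyscraper sheaf $\mathbb C_x$. A linear form on $F_x$ which is nonzero on $K_x$ gives a map $F\to\mathbb C_x\subset Q$ contradicting Lemma \ref{def}(ii). Thus $I$ is a subbundle of $E$, and $\phi_x$ has rank $p$ for all $x\in C$.

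\vskip.05in
{\it Step 2. The image $I$ depends only on $F$.} Fix $x\in C$. For $u\geq0$, consider the homogeneous polynomial maps of degree $u$
$$P:\Hom(F,E)\to\wedge^pE_x$$
which satisfy
\begin{equation}\label{pl}
P(\phi)\wedge(\wedge^p\phi_x)(\omega)=0\ \text{ in }\wedge^2(\wedge^pE_x),\qquad\text{for all }\phi\in\Hom(F,E),\ \omega\in\wedge^pF_x.
\end{equation}
In other words, $P(\phi)$ lies on the line $\wedge^p\operatorname{im}\phi_x$ for general $\phi$. Condition \eqref{pl} is linear in $P$. It defines the kernel
$$\mathcal L_u\subset\Sym^u\cH^\vee\otimes\wedge^pE_x$$
of a morphism of vector bundles over $\mathfrak U$. The sheaf $\mathcal L_u$ has weight $u$.

The maps $\phi\mapsto(\wedge^p\phi_x)(\omega)$ show that $\mathcal L_p$ has positive rank. Let $u\leq p$ be minimal such that $\mathcal L_u$ has positive rank, and take $F$ general. The coordinates of a nonzero solution of degree $u$ have no common factor, since dividing by it would give a solution of smaller degree. Any two such solutions are proportional over the function field of $\Hom(F,E)$. By unique factorization, they differ by a constant. Hence $\mathcal L_u$ has rank one, and Lemma \ref{wt} shows that $\lambda$ divides $u$. As $u\leq p<\lambda$, we find $u=0$.

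Thus $\operatorname{im}\phi_x=\operatorname{im}\phi'_x$ for a general point $(F,\phi,\phi')$ of the irreducible stack $\mathfrak P^\circ\times_{\mathfrak U}\mathfrak P^\circ$. By Step 1 this is a closed condition, so it holds at every point. Since $x$ was arbitrary, the claim follows.

\vskip.05in
{\it Step 3. We have $\Hom(F,Q)=0$.} Let $\mathcal Q$ be the cokernel of the evaluation map $\cH\otimes\cF\to E$ over $C\times\mathfrak U$. General homomorphisms span $\Hom(F,E)$, so by Step 2 the restriction of $\mathcal Q$ to a general $F$ is $Q$. After shrinking $\mathfrak U$, we may assume that $\mathcal Q$ and
$$\mathcal V=\pi_*\cHom(\cF,\mathcal Q)$$
are locally free, and that $\mathcal V$ commutes with base change. For $x\in C$, evaluation gives a morphism of weight $1$ bundles
$$\cF_x\to\mathcal V^\vee\otimes\mathcal Q_x.$$
By Lemma \ref{def}(ii), over a general $F$ it vanishes on $K_x$. Its generic rank is therefore at most $p<\lambda$. This rank is divisible by $\lambda$, by Lemma \ref{wt} applied to the image. Hence the morphism is zero. Every map $F\to Q$ thus vanishes at every point of $C$.

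\vskip.05in
{\it Step 4. Conclusion.} By Step 3, we have $\Hom(F,I)=\Hom(F,E)$, and the second arrow in
$$\Ext^1(F,F)\to\Ext^1(F,I)\to\Ext^1(F,E)$$
is injective. The first arrow is surjective since $C$ is a curve. The composition is zero by Lemma \ref{def}(i). Therefore
$$\Ext^1(F,I)=0,\qquad\dim\Hom(F,E)=\chi(F,I).$$

It remains to identify $I$. A nonzero quotient $G$ of $I$ satisfies $\Ext^1(F,G)=0$ and $\Hom(F,G)\neq0$, so $\chi(F,G)>0$. A subsheaf $G$ of $Q$ satisfies $\Hom(F,G)=0$, so $\chi(F,G)\leq0$. For a bundle $G$, Riemann--Roch reads
$$\chi(F,G)=k\cdot\rk G\cdot\big(\mu(G)-\mu(F)-g+1\big).$$
Hence the Harder--Narasimhan slopes of $I$ exceed $\mu(F)+g-1$, and those of $Q$ do not. This means that $I=E^+$. \qed

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}
Let $F$ be general of rank $s$ and degree $sm$, so that $\lambda=s$ and $E^+=E^{>m+g-1}$. If the general map $F\to E$ had rank less than $s$, its image would be $E^+$ by Theorem \ref{t3}. This is impossible, since $\rk E^+\geq s$. Hence the general map is injective.

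For smaller degrees, consider the stack of inclusions $F'\subset F$ of colength one, with $F\in\mathsf{Bun}(s,e)$. It is a projective bundle over $C\times\mathsf{Bun}(s,e)$, and also over $C\times\mathsf{Bun}(s,e-1)$. Thus, at its general point, both $F$ and $F'$ are general. If $F$ embeds in $E$, so does $F'$. Descending induction on $e$ proves the first part of Theorem \ref{t2}.

When $E$ is semistable, take $m=\lceil\mu(E)\rceil-g$. Then $E^{>m+g-1}=E$ and $m\geq\mu(E)-g$, which gives the second part. Theorem \ref{t1} is the case $s=N$. \qed

\begin{example}\label{ex1}
Let $E=\cO^{\oplus N}$. The fibers of $\mathsf{AJ}$ are preserved by $GL_N$, and a point with simple kernel is stabilized only by scalars. If $\mathsf{AJ}$ is dominant, we must have
$$Nd-(N^2-1)\geq N^2(g-1)+1,$$
that is, $d\geq Ng$. Hence the bound in Theorem \ref{t1} is optimal for all $N$ and $g$.
\end{example}

\begin{example}\label{ex2}
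Let $4\leq N\leq g+1$, and let $L$ be a line bundle of degree $-1$. Since $h^1(L)=g$, we can choose a subspace $W\subset H^1(L)$ of dimension $N-1$. It defines an extension
$$0\to L\to E\to W\otimes\cO\to0.$$
The bundle $E$ is stable. Indeed, a subbundle containing $L$ has degree at most $-1$. Any other nonzero subbundle injects into $W\otimes\cO$. If its degree were nonnegative, it would split the extension over a nonzero subspace of $W$.

Let $F$ be general of rank $N$ and degree $-1-d$. Specializing to a sum of general line bundles whose degrees differ by at most one, we see that
$$\dim\Hom(F,\cO)=\max\big(0,\,d+1-N(g-1)\big).$$
If $F$ embeds in $E$, the induced map $F\to W\otimes\cO$ has rank $N-1$. The above dimension is then at least $N-1$, so
$$d\geq Ng-2.$$
On the other hand, Theorem \ref{t2} with $m=-g$ gives dominance for $d\geq Ng-1$. For $d=N(g-1)+1$ we have $\chi(F,E)=N>0$, yet no map $F\to E$ is injective.
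\end{example}

\section{Arbitrary slopes}
Theorem \ref{t4} will be deduced from the following statement, in which the determinant is fixed.

\begin{proposition}\label{prop}
Let $\gcd(k,e)=1$, and let $M$ be the moduli space of stable bundles of rank $k$ with a fixed determinant of degree $e$. Let $E$ be a bundle of rank $1\leq N<k$ whose Harder--Narasimhan slopes are at most $e/k+g-1$. For general $F\in M$, we have
$$\dim\Hom(F,E)<\frac{N^2}{k}.$$
Moreover, $\Hom(F,E)=0$ if $4k^2>N^3$.
\end{proposition}

\subsection{Degrees over the moduli space}
The variety $M$ is smooth and projective, and there is a universal bundle $\cF\to C\times M$. We use three known facts.
\begin{itemize}
\item[(a)] We have $\operatorname{Pic}M=\mathbb Z\,\Theta$ with $\Theta$ ample. If $G$ is a bundle of rank $k$ with $\chi(F,G)=0$, then $\det R\pi_*\cHom(\cF,G)=\Theta^{-1}$, see \cite{DN}.
\item[(b)] The bundles $\cF_x\to M$ are slope semistable \cite{BBN, LN}.
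\item[(c)] The tensor product of a slope semistable torsion free sheaf and a slope semistable bundle is slope semistable \cite[Theorem 3.1.4]{HL}.
\end{itemize}
We define the degree of a sheaf or complex over $M$ by $\det\mathcal A=\Theta^{\deg\mathcal A}$. Degrees are thus integers. We set $f=\deg\cF_x$.

For every sheaf $G$ over $C$, we have
\begin{equation}\label{deg}
k\deg R\pi_*\cHom(\cF,G)+f\chi(F,G)=-\rk G.
\end{equation}
Indeed, both sides are additive and depend only on the rank and degree of $G$. They agree for $G=\mathbb C_x$, when the complex is $\cF_x^\vee$. They also agree for the bundle $G$ in (a).

\subsection{Proof of Proposition \ref{prop}}
For general $F\in M$, write
$$h=\dim\Hom(F,E),\qquad h'=\dim\Hom(E,F\otimes\omega_C)=\dim\Ext^1(F,E).$$
We may assume $h>0$. The hypothesis on slopes gives $\chi(F,E)\leq0$, so $h'\geq h$.

We call $E$ {\it spanned} if no proper subbundle $E_0$ satisfies $\Hom(F,E_0)=\Hom(F,E)$ for general $F$. We call $E$ {\it minimal} if no proper subbundle $E_0$ satisfies $\Hom(F,E_0)\neq0$ for general $F$. Minimal bundles are spanned. The hypotheses pass to subbundles. It therefore suffices to prove the first assertion when $E$ is spanned, and to show that $4k^2\leq N^3$ when $E$ is minimal.

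\vskip.05in
{\it Step 1. Two integers.} Consider the torsion free sheaves
$$\cH=\pi_*\cHom(\cF,E),\qquad\cH'=\pi_*\cHom(E,\cF\otimes\omega_C),$$
of ranks $h$ and $h'$. We set
$$a=-k\deg\cH-hf,\qquad a'=-k\deg\cH'+h'f.$$
With this normalization,
\begin{equation}\label{slopes}
\mu(\cH\otimes\cF_x)=-\frac{a}{hk},\qquad\mu(\cH'\otimes\cF_x^\vee)=-\frac{a'}{h'k}.
\end{equation}
By relative duality, $\cH'$ is the dual of $R^1\pi_*\cHom(\cF,E)$. The torsion subsheaf of the latter has some degree $\tau\geq0$. Equation \eqref{deg} for $G=E$ becomes $a+a'+k\tau=N$. Hence
\begin{equation}\label{sum}
a+a'\leq N.
\end{equation}
The terms involving $f$ cancel in $h'a+ha'$, so
\begin{equation}\label{cong}
h'a+ha'\equiv0\pmod k.
\end{equation}

\vskip.05in
{\it Step 2. Orthogonality.} Let $F$ be general, and let $\phi:F\to E$ and $\psi:E\to F\otimes\omega_C$ be arbitrary. As in Lemma \ref{def}(i), the map $\phi$ extends over every first order deformation of $F$ in $M$. Under Serre duality, $\psi\phi$ is then orthogonal to the trace free part of $\Ext^1(F,F)$. Thus $\psi\phi$ is the identity tensored with a $1$-form. Its rank is at most $N<k$, and so
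\begin{equation}\label{petri}
\psi\phi=0.
\end{equation}

Let $\mathcal A\subset\cH$ and $\mathcal A'\subset\cH'$ be the maximal destabilizing subsheaves. Let $p,p'\geq1$ be the generic ranks of the evaluation maps
$$\mathcal A\otimes\cF\to E,\qquad\mathcal A'\otimes\cF^\vee\otimes\omega_C^{-1}\to E^\vee$$
over $C\times M$. By \eqref{petri}, their images are orthogonal. Therefore
\begin{equation}\label{ranks}
p+p'\leq N.
\end{equation}
The images define rational maps over $C$ to the Grassmann bundles
$$\gamma:C\times M\dashrightarrow\mathsf{Gr}(p,E),\qquad\gamma':C\times M\dashrightarrow\mathsf{Gr}(p',E^\vee).$$

Suppose that $\gamma'$ is constant along $M$. It then comes from a subbundle of $E^\vee$ of rank $p'$. By \eqref{petri}, its annihilator is a proper subbundle of $E$ containing the image of every map from a general $F$. Thus $\gamma'$ is nonconstant along $M$ if $E$ is spanned.

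Similarly, if $\gamma$ is constant along $M$, it comes from a subbundle of rank $p<N$ which receives a nonzero map from the general $F$. Thus $\gamma$ is nonconstant along $M$ if $E$ is minimal.

\vskip.05in
{\it Step 3. Degree estimates.} Take $x\in C$ general, and let
$$\mathcal I\subset E_x\otimes\cO_M$$
be the image of $\mathcal A\otimes\cF_x$. It has rank $p$. By (b) and (c), the sheaf $\mathcal A\otimes\cF_x$ is semistable. Its slope is at least $-a/(hk)$ by \eqref{slopes}. Hence
$$\deg\mathcal I\geq-\frac{pa}{hk}.$$
On the other hand, the Pl\"ucker coordinates of $\mathcal I$ are sections of $(\det\mathcal I)^{-1}$, not all zero. It follows that $\deg\mathcal I\leq0$, and so $a\geq0$. If $E$ is minimal, two of these sections are linearly independent by Step 2. Then $\deg\mathcal I\leq-1$. The same reasoning applies to $\mathcal A'\otimes\cF_x^\vee$. We conclude that
\begin{equation}\label{key}
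hk\leq pa\ \text{ if $E$ is minimal},\qquad h'k\leq p'a'\ \text{ if $E$ is spanned}.
\end{equation}

\vskip.05in
{\it Step 4. Conclusion.} Let $E$ be spanned. Since $a\geq0$ and $p\geq1$, we have $a'\leq N$ and $p'<N$. Thus
$$h\leq h'\leq\frac{p'a'}{k}<\frac{N^2}{k}.$$
Now let $E$ be minimal. Both $a$ and $a'$ are positive by \eqref{key}, so the multiple of $k$ in \eqref{cong} is positive. Using \eqref{key}, \eqref{sum} and \eqref{ranks}, we obtain
$$k\leq h'a+ha'\leq\frac{aa'(p+p')}{k}\leq\frac{N^3}{4k}.$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t4}}
We first note that
\begin{equation}\label{sandwich}
\chi(F,E^+)\leq\dim\Hom(F,E)\leq\chi(F,E^+)+\dim\Ext^1(F,E^+)+\dim\Hom(F,E/E^+).
\end{equation}
By Serre duality,
$$\Ext^1(F,E^+)^\vee=\Hom\big(\widetilde F,(E^+)^\vee\big),\qquad\widetilde F=F^\vee\otimes\omega_C^{-1}.$$
The bundle $\widetilde F$ is general, and its rank and degree have the same greatest common divisor as those of $F$. The slopes of $(E^+)^\vee$ are less than $\mu(\widetilde F)+g-1$. Thus the last two terms of \eqref{sandwich} are of the same kind. When $\gcd(k,e)=1$, Proposition \ref{prop} and semicontinuity bound both of them. Since the ranks of $E^+$ and $E/E^+$ add up to $N$, part (i) follows.

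For (ii), we use \eqref{sandwich} and pass to Harder--Narasimhan factors. It is enough to show that $\Hom(F,E)=0$ when $E$ is semistable and $\chi(F,E)\leq0$. Write
$$(k,e)=\lambda\,(k_0,e_0),\qquad\gcd(k_0,e_0)=1.$$
If $\lambda\leq2$, then $k_0>N^{3/2}$. By (i), a sum of $\lambda$ general bundles of type $(k_0,e_0)$ has no maps to $E$, and we conclude by semicontinuity.

Assume $\lambda\geq3$. The equation $k_0e_1-k_1e_0=1$ determines $k_1$ modulo $k_0$. We choose a solution with $|k_1-k/2|\leq k_0/2$, and set $(k_2,e_2)=(k-k_1,e-e_1)$. Then $k_0e_2-k_2e_0=-1$. Both pairs are coprime, and
$$k_1,k_2\geq\frac k3>N^{3/2}.$$
For general bundles $F_i$ of type $(k_i,e_i)$, Riemann--Roch gives
$$\chi(F_1,E)=\frac{k_1}{k}\chi(F,E)-\frac N{k_0},\qquad\chi(F_2,E)=\frac{k_2}{k}\chi(F,E)+\frac N{k_0}.$$
By (i), we have $\dim\Hom(F_i,E)=\max(0,\chi(F_i,E))$. Specializing $F$ to $F_1\oplus F_2$, we find
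$$\dim\Hom(F,E)\leq\frac N{k_0}<\lambda.$$
The left hand side is the rank of a sheaf of weight $-1$. By Lemma \ref{wt} it is divisible by $\lambda$, so it vanishes. \qed

\begin{example}\label{ex3}
We show that Theorem \ref{t4} can fail for $N=3k$, for every $k\geq4$. The construction uses the classical fact that skew-symmetric $3\times3$ matrices are singular. Let $F$ have rank $k$ and degree $-k(g-1)-1$, so that
$$\chi(F,G)=k\deg G+\rk G.$$
Let $J$ be a general stable bundle of rank $k-1$ and degree $-1$. Since $(k-2)(g-1)>1$, it has no subsheaf of rank $k-2$ and degree $-1$, by the bound of \cite{L} on subbundles of a general bundle. Choose linearly independent classes $\eta_1,\eta_2,\eta_3\in H^1(J)$, and form the extension
$$0\to J^{\oplus3}\to E\to\cO^{\oplus3}\to0\qquad\text{with class}\qquad
\begin{pmatrix}0&\eta_3&-\eta_2\\-\eta_3&0&\eta_1\\ \eta_2&-\eta_1&0\end{pmatrix}.$$
Then $E$ has rank $3k$, and $\chi(F,E)=0$.

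We have $\Hom(F,E)\neq0$ for every $F$. This is clear if $\Hom(F,J)\neq0$. Otherwise $\Ext^1(F,J)$ is one dimensional. Since $\chi(F,\cO)=1$, there is a nonzero map $\sigma:F\to\cO$. The connecting map on $\sigma\otimes\mathbb C^3$ is a skew-symmetric $3\times3$ matrix, so it has a kernel.

It remains to check that $E$ is semistable, so that $E^+=0$. Suppose that $E'\subset E$ has $\chi(F,E')>0$. Let $A=E'\cap J^{\oplus3}$, of degree $-j$, and let $B\subset\cO^{\oplus3}$ be the image of $E'$. We have $\rk A\leq j(k-1)$, so $\chi(F,A)\leq-j$. Hence $\chi(F,B)>0$, which forces $B=W\otimes\cO$ for a nonzero subspace $W\subset\mathbb C^3$. Now $\chi(F,A)>-\dim W\geq-3$, and there are two cases.
\begin{itemize}
\item[(i)] We have $j=1$ and $\rk A=k-2$. A nonzero projection $A\to J$ has image of negative degree, so its kernel has nonnegative degree and vanishes. This contradicts the choice of $J$.
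\item[(ii)] We have $\rk A=j(k-1)$. Then $A=U\otimes J$ with $\dim U=j<\dim W$. The extension class must send $W$ into $U\otimes H^1(J)$. As the $\eta_i$ are independent, this forces $\dim U\geq2$, and $U=\mathbb C^3$ if $\dim W\geq2$. This is again a contradiction.
\end{itemize}
\end{example}

\section{Further questions}
\subsection{Linear bounds}
Theorem \ref{t4} and Example \ref{ex3} place the threshold for $k$ between $N/3$ and $3N^{3/2}$.

\begin{question}
Does the formula $\dim\Hom(F,E)=\chi(F,E^+)$ hold for general $F$ of any degree and any rank $k\geq N$?
\end{question}

\noindent A positive answer would show that the ample generator $\Theta$ is globally generated on every moduli space of bundles with fixed determinant and coprime rank and degree.

\subsection{Stable bundles}
Theorem \ref{t2} shows that $\mathsf{AJ}$ is dominant for $d\geq N(g-1)+\delta$, where $1\leq\delta\leq N$ and $\delta\equiv\deg E\pmod N$. For $\delta=1$ this is optimal for every stable $E$, by dimension. For $\delta=N-1$ and $4\leq N\leq g+1$ it is optimal up to one, by Example \ref{ex2}.

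\begin{question}
For each $\delta$, what is the smallest $d$ for which $\mathsf{AJ}$ is dominant for all stable bundles $E$?
\end{question}

\end{document}
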